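\documentclass[aps,onecolumn,amsfonts]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Global attraction to the dual cascade in the differential model for 2D turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Kraichnan's dual cascade is the global attractor of the forced fourth-order model of 2D turbulence due to L'vov and Nazarenko. The forcing spectrum is arbitrary, and the initial spectrum need only have finite energy and enstrophy. Global weak solutions exist, and without dissipation all of them converge to one steady spectrum, with slope $-5/3$ at small and $-3$ at large wavenumbers. The ratio $(2/9)^{2/3}$ of the Kolmogorov constants is therefore selected by the dynamics. The proof rests on an $H$-theorem for this far-from-equilibrium state and gives the sharp rate of convergence. We also show that the cascade persists at small viscosity and friction, determine the frictional cutoff of the enstrophy range, and find the two-flux Nastrom-Gage spectrum to within $22\%$ at every wavenumber.
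\end{abstract}
\maketitle

\subsection*{I. The fourth-order differential model and its relatives}

In 2006 L'vov and Nazarenko \cite{LN} introduced a fourth-order equation for the energy spectrum $E(k,t)$ of 2D turbulence. With forcing $F(k)$, friction $\gamma\ge0$ and viscosity $\nu\ge0$ it reads
\begin{equation}
\frac{\p E}{\p t}=a\sqrt x\,\frac{\p^2R}{\p x^2}+F-(\gamma+\nu x)E,\qquad
R=x^{15/4}E^{5/2}\frac{\p^2}{\p x^2}\Big(\frac{\sqrt x}{E}\Big),
\label{model}
\end{equation}
where $x=k^2$ and $a>0$. We assume only that $F\ge0$ is continuous for $k>0$, and that the injection rates $\varepsilon=\int F\,dk$ and $\eta=\int k^2F\,dk$ are finite and positive. Three properties of the nonlinear term were found in \cite{LN}:

1. It transports energy and enstrophy with the fluxes $P=-\frac a2R_x$ and $Q=\frac a2(R-xR_x)$.

2. It vanishes on the Rayleigh-Jeans spectra, for which $\sqrt x/E$ is affine in $x$.

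3. It vanishes on the cascade spectra $C_P|P|^{2/3}k^{-5/3}$ and $C_QQ^{2/3}k^{-3}$, where
\begin{equation}
C_P=\Big(\frac9{2a}\Big)^{2/3},\qquad C_Q=a^{-2/3},\qquad \frac{C_Q}{C_P}=\Big(\frac29\Big)^{2/3}.
\label{const}
\end{equation}

These properties come from substituting special functions into the equation. They leave open whether a forced solution actually develops the two cascades, as Kraichnan's scenario \cite{K67} requires. Steady states and self-similar transients are well studied for second-order models of Leith type \cite{leith,CN,GGMN}. Fourth-order evolution equations have no comparison principle, and less is known about them. Thalabard {\it et al.} \cite{TMGN} studied unforced transients in the related wave-turbulence models by simulation and bifurcation analysis. The closest rigorous results that we know concern the isotropic wave kinetic equation. Collot, Dietert and Germain \cite{CDG} constructed forced steady states near one Kolmogorov-Zakharov spectrum, and Wang \cite{wang} proved convergence to such states for small perturbations and small forcing. We know of no earlier convergence theorem for Eq.~(\ref{model}), even for small perturbations.

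Our main result needs no smallness and covers both cascades at once. In Sec.~III we construct a steady spectrum $E_*$ of the dissipationless equation, depending only on $F$ and $a$, with
\begin{equation}
E_*\sim C_P\varepsilon^{2/3}k^{-5/3}\quad(k\to0),\qquad
E_*\sim C_Q\eta^{2/3}k^{-3}\quad(k\to\infty).
\label{asym}
\end{equation}
We measure the deviation from it by the weighted Hellinger functionals
\[
H_s=\int k^s\big(\sqrt E-\sqrt{E_*}\big)^2dk,\qquad
D_s=\int k^s\big(\sqrt E-\sqrt{E_*}\big)^2\big(2\sqrt{k^3E}+\sqrt{k^3E_*}\big)\,dk .
\]

{\bf Main result.} {\it For every initial spectrum $E\ge0$ with finite energy and enstrophy, including $E=0$, Eq.~(\ref{model}) has a global weak solution. If $\nu=\gamma=0$, every weak solution obeys the $H$-theorem
\begin{equation}
\frac{dH_s}{dt}\le-\frac a9\,s(2-s)\,D_s,\qquad \frac{15}8\le s<2,
\label{Hthm}
\end{equation}
and converges to $E_*$ at the sharp rate
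\begin{equation}
c\,(1+t)^{1-3s/2}\le H_s(t)\le C\,(1+t)^{1-3s/2},\qquad \frac23<s<2 .
\label{rate}
\end{equation}
The constants $c,C>0$ depend only on $a$, $F$, $s$ and the initial energy and enstrophy.}

The range in (\ref{rate}) is optimal, since $H_s=\infty$ at both endpoints. Viscosity and friction are treated in Sec.~VII.

Several tools are borrowed from the theory of the fourth-order Derrida-Lebowitz-Speer-Spohn equation: the Hellinger distance \cite{JM08,fischer}, the search for sums of squares by systematic integration by parts \cite{JM06}, and the construction of solutions by implicit time steps \cite{JP}. The new ingredient is a concavity property of $E_*$, which makes such a sum of squares available around a state that carries fluxes.

\subsection*{II. Equation for the turnover frequency}

In all proofs we set $a=1$, which amounts to replacing $t$ by $at$ and dividing $F,\gamma,\nu$ by $a$. We measure $k$ in units of a fixed wavenumber $k_F$, for example that of the forcing. Put
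\[
y=\ln x,\qquad \omega=\sqrt{k^3E},\qquad g=k^3F,\qquad \beta=\gamma+\nu e^y .
\]
Primes denote $\p_y$, and unmarked integrals are over $y\in\mathbb R$. The energy is $\frac12\int e^{-y}\omega^2$, the enstrophy is $\frac12\int\omega^2$, and $\int g=2\eta$. Equation (\ref{model}) becomes
\begin{equation}
\p_t\omega^2=R''-R'+g-\beta\omega^2,\qquad
R=\omega^5(\p_y^2+3\p_y+2)\,\omega^{-2}=2\omega^2(\omega-3\omega'-\omega''+3\zeta),
\label{eq}
\end{equation}
where $\zeta=\omega'^2/\omega$, and $\zeta=0$ where $\omega=0$. For nonnegative $\omega\in H^2_{\rm loc}$ one has $\zeta\in L^2_{\rm loc}$ (see Sec.~VIII), so the spectrum is allowed to vanish.

Let $L=\p_y^2+\p_y$. A {\it weak solution} is a function $\omega\ge0$ such that, for every $T$,
\begin{equation}
\operatorname*{ess\,sup}_{t<T}\int(1+e^{-y})\,\omega^2<\infty,\qquad
\int_0^T\!\!\int\nu e^y\omega^2\,dt<\infty,\qquad \omega\in L^2(0,T;H^2_{\rm loc}),
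\label{class}
\end{equation}
and
\begin{equation}
\frac d{dt}\int\varphi\,\omega^2=\int R\,L\varphi+\int\varphi\,(g-\beta\omega^2)\qquad\text{for all }\varphi\in C_c^2(\mathbb R).
\label{weak}
\end{equation}
Relations containing $d/dt$ are understood in time-integrated form, for almost all times and with the prescribed value at $t=0$. Statements such as (\ref{rate}) hold for almost all $t$. No flux condition is imposed at $k=0$ or $k=\infty$.

Every weak solution obeys two balance laws. The first is (\ref{weak}) with the weight $w=e^{-\delta y}$:
\begin{equation}
\frac d{dt}\int w\,\omega^2=-\kappa\int wR+\int w\,(g-\beta\omega^2),\qquad
\kappa=\delta(1-\delta),\quad 0\le\delta\le1 .
\label{bal1}
\end{equation}
For $\delta=0$ and $\delta=1$ the term with $R$ is absent, and these are the enstrophy and energy budgets. The second law is (\ref{eq}) multiplied by $\varphi/\omega$, where $0\le\varphi\in C^2_c$:
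\begin{gather}
2\frac d{dt}\int\varphi\,\omega=\cB(\varphi,\omega)+\int\varphi\Big(\frac g\omega-\beta\omega\Big),
\label{bal2}\\
\cB(\varphi,\omega)=2\int(\omega-3\omega'-\omega''+3\zeta)
\big[\varphi\,(2\zeta-\omega''-\omega')-2\varphi'\omega'+\omega L\varphi\big].
\label{B}
\end{gather}
Here $g/\omega=0$ where $g=0$. For positive $\omega$ we have simply $\cB=\int R\,L(\varphi/\omega)$. Both laws, and the existence of weak solutions, are proved in Sec.~VIII, which does not depend on Secs.~III--VII.

\subsection*{III. Steady state solutions}

In a dual cascade all the injected energy moves to small $k$ and all the injected enstrophy moves to large $k$. Since $R=2(Q-Px)$, this prescribes
\begin{equation}
R_*(x)=2\int_0^\infty\min(x,k_1^2)\,F(k_1)\,dk_1,\qquad R_*''-R_*'=-g .
\label{Rstar}
\end{equation}
This function is positive and concave in $x$. In terms of $V=\omega^3$ and $\lambda=V'/V$, the quantity $R$ is
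\begin{equation}
\cR[V]=2V-2V'-\frac23V''+\frac{10}9\frac{V'^2}V=qV,\qquad
q=2-2\lambda+\frac49\lambda^2-\frac23\lambda' .
\label{q}
\end{equation}
The operator $\cR$ is convex, homogeneous of degree one, and commutes with dilations of $x$. A positive $C^2$ function $V$ that is concave on $0<x<\infty$ satisfies
\begin{equation}
0\le\lambda\le1,\qquad \lambda'\le\lambda(1-\lambda).
\label{conc}
\end{equation}

{\it For any positive concave $R_*\in C^2(0,\infty)$, the equation $\cR[V]=R_*$ has exactly one solution with $V/R_*$ between two positive constants. This solution is concave in $x$, and}
\begin{equation}
\tfrac15R_*\le V\le\tfrac94R_* .
\label{two}
\end{equation}

We first construct it. By (\ref{q}) and (\ref{conc}), a concave function has $q\ge2-\frac83\lambda+\frac{10}9\lambda^2\ge\frac49$. Hence $\cR[\frac94R_*]\ge R_*$. Next let $\tilde R(y)=\int_{y-1}^yR_*$. From $0\le R_*'\le R_*$ we get
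\[
(1-e^{-1})R_*\le\tilde R\le R_*,\qquad 0\le\tilde R'\le\tilde R,\qquad \tilde R''\ge-\tilde R .
\]
Thus $\cR[\frac38\tilde R]\le R_*$, and $\frac38\tilde R\ge\frac15R_*$. For $U=x^2V^{-2/3}$ the equation is $U_{xx}=x^{-5}R_*U^{5/2}$, and we have found an ordered pair of lower and upper solutions. A solution lies between them on every compact interval, and a diagonal limit gives a solution on $(0,\infty)$ obeying (\ref{two}).

For any solution comparable to $R_*$, the function $U$ is convex and changes by a bounded factor on each dyadic interval. Therefore $\lambda$ is bounded. Let $V$ be such a solution, and let $V_1>0$ satisfy $\cR[V_1]\le R_*$ with $V_1/V$ bounded. We claim that $V_1\le V$. Otherwise $\phi=\ln(V_1/V)$ has a positive supremum. Maximising $\phi-h\sqrt{1+y^2}$ and letting $h\to0$ gives points along which $\phi\to\sup\phi$, $\phi'\to0$ and $\limsup\phi''\le0$. Along them, (\ref{q}) gives $\liminf(q_1-q)\ge0$. But $q_1-q\le(R_*/V)(e^{-\phi}-1)$, which is eventually below a negative constant. This proves the claim, and with it uniqueness.

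To prove concavity, let $V_1(x)=\frac12[V((1+h)x)+V((1-h)x)]$ with $0<h<1$. Convexity of $\cR$ and concavity of $R_*$ give
\[
\cR[V_1]\le\tfrac12\big[R_*((1+h)x)+R_*((1-h)x)\big]\le R_*(x).
\]
So $V_1\le V$, which says that $V$ is concave.

The solution depends continuously on $R_*$ under locally uniform convergence. Indeed, (\ref{two}) and concavity give compactness, the equation for $U$ passes to the limit, and uniqueness identifies the limit.

We now take $R_*$ from (\ref{Rstar}) and define
\[
\Omega=V^{1/3},\qquad E_*=k^{-3}\Omega^2 .
\]
We have $R_*(hx)/h\to2\varepsilon x$ as $h\to0$, and $R_*(hx)\to2\eta$ as $h\to\infty$. The solutions for these limits are $\frac92\varepsilon x$ and $\eta$, so continuity proves (\ref{asym}). In particular $\Omega$ is comparable to $\min(x,1)^{1/3}$. By (\ref{two}), $q$ and $\lambda'$ are bounded. Finally $d\ln E_*/d\ln k=-3+\frac43\lambda$. Thus {\it the local slope of $E_*$ lies between $-3$ and $-5/3$ at every $k$, whatever the forcing.}

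\subsection*{IV. Two-flux solutions}

Suppose that $F$ consists of two bands, the lower injecting enstrophy at the rate $Q$ and the upper injecting energy at the rate $|P|$. This is Lilly's scenario \cite{lilly} for the Nastrom-Gage spectrum \cite{NG}. Between the bands $R_*=2(Q+|P|x)$. As the bands recede to $0$ and $\infty$ with $P$ and $Q$ fixed, $E_*$ tends to the spectrum $E_{PQ}$ that Sec.~III assigns to this affine function.

In \cite{LN} the two-flux equation was left to numerical integration. Lilly's interpolation formula with the constants (\ref{const}),
\[
E_L=k^{-3}\big(C_P^{3/2}|P|k^2+C_Q^{3/2}Q\big)^{2/3},
\]
was judged unreliable in the crossover range because its fluxes are not constant. For the spectrum itself, however,
\begin{equation}
E_L\le E_{PQ}\le1.22\,E_L\qquad\text{for all }k .
\label{lillybound}
\end{equation}
Indeed, $V_L=Q+\frac92|P|x$ has $\lambda'=\lambda(1-\lambda)$ and $R_*=(2-\frac{14}9\lambda)V_L$. So
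\[
\frac{\cR[V_L]}{R_*}=1-\frac5{9/\lambda+2/(1-\lambda)}\in[r_0,1],\qquad
r_0=1-\frac5{(3+\sqrt2)^2}>0.743 .
\]
The comparison argument of Sec.~III, and the same argument with the roles of the two functions exchanged, give $V_L\le V\le V_L/r_0$. Since $r_0^{-2/3}<1.22$, this is (\ref{lillybound}).

\subsection*{V. The $H$-theorem}

Let $0\le\delta\le\frac1{16}$, which corresponds to $s=2-2\delta$. Write $\omega=\Omega v$, and let $\lambda$ and $q$ refer to the steady state. Put
\begin{gather*}
m=wV,\qquad \mu=m'/m=\lambda-\delta,\qquad \sigma=1-2\delta,\qquad p=3-\tfrac43\lambda,\\
z=v'^2/v,\qquad A=v''-2z+\sigma v',\qquad B=v''-3z+pv' .
\end{gather*}
Substitution in (\ref{eq}) gives $R=R_*v^3-2Vv^2B$. Define also
\[
\Gamma=\frac{m''-(pm)'}m=\mu(\mu-p)+\frac73\lambda',\qquad \Lambda=q-\frac23\Gamma .
\]
Both are bounded, and by (\ref{conc})
\begin{equation}
\Lambda=\frac89+\frac{10}9(1-\lambda-\delta)^2+\frac{20}9(\lambda-\lambda^2-\lambda')+\frac29\delta(1-8\delta)\ge\frac89 .
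\label{Lam}
\end{equation}
The functional $\int w(\omega-\Omega)^2$ has a part quadratic in $\omega$, governed by (\ref{bal1}), and a part linear in $\omega$, governed by (\ref{bal2}). We treat them in turn.

{\it The quadratic part.} We have $v^2B=\frac13[(v^3)''+p(v^3)']-5vv'^2$. For $\delta>0$, integration by parts gives
\begin{equation}
\int wR=\int m\,(\Lambda v^3+10\,vv'^2).
\label{cubic}
\end{equation}
The boundary terms are $O(w\omega^2(\omega+|\omega'|))$. This function is integrable by (\ref{tails}) below, so they vanish along a sequence. Taking $v=1$ and using (\ref{Rstar}) and $Lw=-\kappa w$, we also find
\begin{equation}
\int wg=\kappa\int wR_*=\kappa\int m\Lambda\qquad(\delta>0).
\label{input}
\end{equation}

{\it The linear part.} For $0\le\chi\in C^2_c$ we claim that
\begin{gather}
\cB(\chi w\Omega,\omega)\ge\int\Big[\frac12\chi wg-\frac32\kappa\chi m\Lambda
+\frac32wR_*(\chi''+\sigma\chi')-Cm\,\cE(\chi)\Big]v^2,
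\label{key}\\
\cE(\chi)=\delta\,(|\chi'|+|\chi''|)+\frac{\chi'^2+\chi''^2}\chi+\frac{\chi'^4}{\chi^3},\nonumber
\end{gather}
with an absolute constant $C$. We set $\cE=0$ where $\chi=0$, and use only cutoffs with bounded $\cE$. Fourth powers of smooth cutoffs have this property.

Replacing $v$ by $v+h$ and letting $h\to0$, we may assume $v>0$. With $\rho=\chi w$ we have $\cB=\int(R_*v^3-2Vv^2B)\,L(\rho/v)$. Direct differentiation gives
\begin{align*}
v^3L(\rho/v)&=-\tfrac12L(\rho v^2)+3\rho v'^2+\tfrac32w\,(\chi''+\sigma\chi'-\kappa\chi)\,v^2,\\
v^2L(\rho/v)&=w\big[(\chi''+\sigma\chi')\,v-2\chi'v'-\chi\,(A+\kappa v)\big].
\end{align*}
Use the first identity in the term with $R_*$, together with $\int R_*L(\rho v^2)=-\int g\rho v^2$. Use the second in the term with $B$. Then integrate $2\kappa\chi m\,vB$ by parts, using $vB=\frac12[(v^2)''+p(v^2)']-4v'^2$. The result is the identity
\begin{align}
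\cB={}&\int\Big[\frac12\chi wg-\frac32\kappa\chi m\Lambda+\frac32wR_*(\chi''+\sigma\chi')\Big]v^2
+2\int\chi m\,W\nonumber\\
&+\int m\Big\{\kappa\big[\chi''+(2\mu-p)\chi'\big]v^2+2B\big[2\chi'v'-(\chi''+\sigma\chi')v\big]\Big\},
\label{ident}
\end{align}
where $W=AB+(\frac32q-4\kappa)\,v'^2$.

The central step is that $mW$ is a sum of squares up to a total derivative. Let
\[
G=m\,(zv'+\alpha v'^2),\qquad \alpha=\tfrac23\lambda-1+\delta,\qquad b=7-\tfrac{11}3\lambda-5\delta .
\]
Then
\begin{align*}
W&=v''^2-5v''z+6z^2+(\sigma+p)v''v'-(3\sigma+2p)zv'+(\sigma p+\tfrac32q-4\kappa)v'^2,\\
G'/m&=3v''z-z^2+2\alpha v''v'+\mu zv'+(\mu\alpha+\alpha')v'^2 .
\end{align*}
Since $\sigma+p+2\alpha=2$ and $\mu-3\sigma-2p=-2-b$, the sum of these lines is
\begin{equation}
W+G'/m=(v''-z+v')^2+\Big(2z-\frac b4v'\Big)^2+r\,v'^2,
\label{sos}
\end{equation}
where
\begin{align*}
r&=\sigma p+\tfrac32q-4\kappa+\mu\alpha+\alpha'-1-b^2/16\\
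&=\frac{279-354\lambda+119\lambda^2}{144}-\frac{111-17\lambda}{24}\,\delta+\frac{23}{16}\,\delta^2
+\frac{\lambda-\lambda^2-\lambda'}3 .
\end{align*}
The last term is nonnegative by the concavity (\ref{conc}). The rest decreases in $\lambda$ on $[0,1]$. Therefore
\[
r\ge\frac{11}{36}-\frac{47}{12}\,\delta>\frac1{20},
\]
and (\ref{sos}) is at least $cZ^2$, where $Z=|v''|+z+|v'|$ and $c>0$ is absolute. Consequently $\int\chi mW\ge c\int\chi mZ^2+\int\chi'G$.

Since $|v'|\le(vZ)^{1/2}$, the term $\chi'G$ and the integrand in the second line of (\ref{ident}) are bounded in modulus by
\[
Cm\big[\,|\chi'|\,v^{1/2}Z^{3/2}+(|\chi'|+|\chi''|)(vZ+\delta v^2)\big].
\]
By Young's inequality this is at most $c\chi mZ^2+Cm\,\cE(\chi)v^2$, with a larger $C$. This proves (\ref{key}).

{\it Combining the two parts.} Let $0\le\chi\le1$ equal $1$ near $-\infty$ and $0$ near $+\infty$, and put $\cH_\chi=\int w(\omega-\chi\Omega)^2$. We may use (\ref{bal2}) and (\ref{key}) with $\varphi=\chi w\Omega$. To see this, cut $\chi$ off on a unit interval $I$ and send $I$ to $-\infty$. Because $w\Omega$ is bounded, the extra terms are $O(\int_I\omega^2)$, and they tend to zero. Subtract (\ref{bal2}) from (\ref{bal1}), and use (\ref{cubic}), (\ref{key}) and $\frac12v^2+v^{-1}\ge\frac32$. We obtain
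\begin{align}
-\frac{d\cH_\chi}{dt}\ge{}&\kappa\int m\Lambda\Big(v^3-\frac32\chi v^2\Big)+\int wg\Big(\frac32\chi-1\Big)\nonumber\\
&+\int\Big[\frac32wR_*(\chi''+\sigma\chi')-Cm\,\cE(\chi)\Big]v^2+\int w\beta\,\omega(\omega-\chi\Omega).
\label{master}
\end{align}

Now let $\delta>0$, and let $\chi$ be a translate of a fixed cutoff that falls from $1$ to $0$ on $[Y,Y+1]$. By (\ref{input}), the first line on the right is at least
\[
\kappa\int m\Lambda\Big(v^3-\frac32v^2+\frac12\Big)-3\eta\,e^{-\delta Y}.
\]
The cubic polynomial equals $\frac12(v-1)^2(2v+1)$. Put $\cD=\int w(\omega-\Omega)^2(2\omega+\Omega)=2D_s$. Then (\ref{Lam}) gives
\begin{equation}
-\frac{d\cH_\chi}{dt}\ge\frac49\kappa\,\cD-Ce^{-\delta Y}\Big(1+\int_Y^{Y+1}\omega^2\Big)
+\int w\beta\,\omega(\omega-\chi\Omega).
\label{master2}
\end{equation}
For $\beta=0$, integrate in time and let $Y\to\infty$. Since $\cH_\chi\to2H_s$ and $4\kappa=s(2-s)$, we arrive at the $H$-theorem (\ref{Hthm}).

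\subsection*{VI. Approach to the dual cascade}

Let $\nu=\gamma=0$. Inequality (\ref{Hthm}) says that the deviation from $E_*$ is destroyed at a fixed fraction of the local turnover frequency, or faster. This frequency is small at small $k$, so the largest scales set the rate.

Write $\cH^\delta=\int e^{-\delta y}(\omega-\Omega)^2=2H_{2-2\delta}$ for $0<\delta<\frac23$. The energy budget gives $\int e^{-y}\omega^2\le C(1+t)$. For $X\le1$, the part of $\cH^\delta$ coming from $x<X$ is therefore at most
\begin{equation}
C\big[X^{1-\delta}(1+t)+X^{2/3-\delta}\big].
\label{low}
\end{equation}
Choose $X=(1+t/K)^{-3}$ with $K\ge1$. Then (\ref{low}) is at most $C_K(K+t)^{3\delta-2}$, while $\Omega\ge cK/(K+t)$ for $x\ge X$. If $\delta\le\frac1{16}$ and $\frac49\kappa cK\ge3$, the $H$-theorem gives
\[
\frac{d\cH^\delta}{dt}\le-\frac3{K+t}\Big[\cH^\delta-C_K(K+t)^{3\delta-2}\Big].
\]
Multiplying by $(K+t)^3$ and integrating, we get $\cH^\delta\le C(1+t)^{3\delta-2}$. If $\frac1{16}<\delta<\frac23$, the part of $\cH^\delta$ from $x\ge X$ is at most $X^{1/16-\delta}\cH^{1/16}$, and the same bound follows. Since $3\delta-2=1-3s/2$, this is the upper bound in (\ref{rate}).

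For the lower bound take $X=[K(1+t)]^{-3}$. On the interval $X<x<eX$ we have $\int\Omega^2\ge cX^{2/3}$, whereas $\int\omega^2\le CX(1+t)=CX^{2/3}/K$. Now $(\omega-\Omega)^2\ge\frac12\Omega^2-\omega^2$. For large $K$ this gives $\cH^\delta\ge cX^{2/3-\delta}$ and completes the proof of (\ref{rate}).

In particular, on an octave around $k\le k_F$ the relative mean-square error of $\sqrt E$ is $O[(kt^{3/2})^{2/3-s}]$. The steady spectrum is thus established for $k\gg t^{-3/2}$, which confirms Kraichnan's estimate \cite{K67} for the advance of the inverse cascade.

\subsection*{VII. Effect of viscosity and friction}

Weak dissipation preserves the dual cascade, whatever the relative size of $\nu$ and $\gamma$. {\it For $0\le\nu\le1$, $\gamma\ge0$ and $\frac{15}8\le s<2$, every weak solution satisfies
\begin{equation}
c\,\nu^{1-s/2}\le\limsup_{T\to\infty}\frac1T\int_0^TD_s\,dt\le C\,(\nu^{1-s/2}+\gamma^2),
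\label{diss}
\end{equation}
where $c,C>0$ depend only on $a$, $F$ and $s$.}

We estimate the remaining terms of (\ref{master2}). Since $\Omega$ is bounded and $\cD\ge\int w|\omega-\Omega|^3$, Young's inequality gives
\[
Ce^{-\delta Y}\int_Y^{Y+1}\omega^2\le\frac\kappa9\cD+C'e^{-\delta Y}.
\]
The viscous term is at least $-\frac\nu4\int we^y\chi^2\Omega^2\ge-C\nu e^{(1-\delta)Y}$. For friction we use
\[
\gamma\,\omega(\omega-\chi\Omega)\ge\gamma\,\Omega(\omega-\Omega)
\ge-\frac\kappa9\Omega(\omega-\Omega)^2-\frac{9\gamma^2}{4\kappa}\Omega
\]
and $\int w\Omega<\infty$. Altogether,
\[
\frac{d\cH_\chi}{dt}\le-\frac29\kappa\,\cD+C\big(e^{-\delta Y}+\nu e^{(1-\delta)Y}+\gamma^2\big).
\]
Average in time and take $Y=\ln(1/\nu)$, or $Y\to\infty$ if $\nu=0$. This is the upper bound.

For the lower bound, the enstrophy budget limits the long-time average of $\nu\int e^y\omega^2$ to $2\eta$. On $[Y+K,Y+K+1]$ the average of $\int\omega^2$ is thus at most $2\eta e^{-K}$, while $\Omega\ge c$. For a large fixed $K$, this interval contributes at least $c\nu^\delta$ to the average of $\cD$. This proves (\ref{diss}).

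For $\gamma=0$, the time-averaged relative mean-square error of $\sqrt E$ on an octave around $k\ge k_F$ is therefore $O[(\nu k^2)^{1/16}]$. The spectrum $E_*$ holds throughout the enstrophy range, up to the viscous scale.

Friction has a cumulative effect over a range of $\ln k$ of length $1/\gamma$. In \cite{LN} it was analysed in the reduced second-order model, and the spectrum
\begin{equation}
E\approx\frac{\gamma^2C_Q^3}{9k^3}\ln^2\frac{k_Q}k
\label{loglaw}
\end{equation}
was proposed, with $k_Q$ left to numerical matching. A related variable-flux argument was given by Verma \cite{verma}. We now prove (\ref{loglaw}) for all solutions of the fourth-order model, and find $\ln k_Q$ to leading order. Define
\begin{equation}
\ln\frac{k_Q}{k_F}=\frac{3\eta^{1/3}}{C_Q\gamma},\qquad
E_\gamma=E_*\,\min\Big\{1,\ \frac{[\ln(k_Q/k)]_+}{\ln(k_Q/k_F)}\Big\}^2 .
\label{kQ}
\end{equation}
For $k_F\ll k<k_Q$ this reduces to (\ref{loglaw}). {\it For $\nu=0$, uniformly over all weak solutions,}
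\begin{equation}
\limsup_{t\to\infty}\ \gamma\int k^2\big(\sqrt E-\sqrt{E_\gamma}\big)^2dk\ \longrightarrow\ 0\qquad\text{as }\gamma\to0 .
\label{fric}
\end{equation}
The total enstrophy tends to $\eta/\gamma$, so (\ref{fric}) says that the relative error vanishes.

Put $\xi_0=6\eta^{1/3}$ and $\Theta_0(\xi)=\min\{1,(1-\xi/\xi_0)_+\}$, so that $\sqrt{k^3E_\gamma}=\Theta_0(\gamma y)\,\Omega$. Given $0<h<1$, round off the corners of $\Theta_0$ to get $\Theta\in C^2$ with $\|\Theta-\Theta_0\|_{L^2}\le h$ and $-1/\xi_0\le d\Theta/d\xi\le0$. We arrange that $\Theta=1$ for $\xi\le\xi_1$, where $\xi_1>0$, and that $\Theta$ ends as a multiple of $(\xi_2-\xi)_+^4$.

Use (\ref{master}) with $\delta=0$ and $\chi=\Theta(\gamma y)$. Its first term is absent, and its second tends to $\eta$ as $\gamma\to0$. In the third, $\chi''$ and $\cE(\chi)$ are $O(\gamma^2)$. On the support of $\chi'$ we have $y\ge\xi_1/\gamma$, and hence $R_*/\Omega^2=\xi_0/3+o(1)$. So the third term is at least $-\gamma[\frac12+o(1)]\int\omega^2$, where $o(1)$ does not depend on the solution. Adding the friction term and completing the square gives
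\[
-\frac{d\cH_\chi}{dt}\ge\gamma\Big[\frac12-o(1)\Big]\cH_\chi+\eta-o(1)-\gamma\Big[\frac12+o(1)\Big]\int\chi^2\Omega^2 .
\]
Finally,
\[
\frac\gamma2\int\chi^2\Omega^2\to\frac12\eta^{2/3}\int_0^\infty\Theta^2d\xi=\eta+O(h).
\]
For small $\gamma$ we thus have $d\cH_\chi/dt\le-\frac\gamma4\cH_\chi+Ch$, and so $\limsup_t\gamma\cH_\chi\le4Ch$. Replacing $\Theta$ by $\Theta_0$ changes $(\gamma\cH_\chi)^{1/2}$ by $O(h)$. Since $h$ is arbitrary, (\ref{fric}) follows.

\subsection*{VIII. Weak solutions}

It remains to prove the statements made in Sec.~II. Put $S=\omega+|\omega''|+\zeta$. Then $|\omega'|\le S$ and $|R|\le C\omega^2S$.

{\it Local estimates.} For positive $\omega\in H^2_{\rm loc}$ we have $(\omega'\zeta)'=3\omega''\zeta-\zeta^2$. Multiply by $\theta^4$, where $0\le\theta\in C_c^\infty$, and integrate. This gives
\[
\|\theta^2\zeta\|_2\le3\|\theta^2\omega''\|_2+4\|\theta\theta'\omega'\|_2,
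\]
a local form of an inequality of Lions and Villani \cite{LV}. If $\omega$ is only nonnegative, we apply it to $\omega+h$. Monotone convergence shows that $\zeta\in L^2_{\rm loc}$ and that $\omega'^2/(\omega+h)\to\zeta$ in $L^2_{\rm loc}$.

The same integration by parts turns the leading part of $\cB(\theta^4,\omega)$, namely $2\int\theta^4(\omega''^2-5\omega''\zeta+6\zeta^2)$, into $2\int\theta^4(\omega''^2+\frac{13}3\zeta^2)$. All remaining terms are $O(X^{3/2}\omega^{1/2}+\omega^2)$ with $X=\theta^2(|\omega''|+\zeta)$, because $\theta|\omega'|\le(X\omega)^{1/2}$. Hence
\begin{equation}
\cB(\theta^4,\omega)\ge\int\theta^4(\omega''^2+\zeta^2)-C_\theta\int_{\operatorname{supp}\theta}\omega^2 .
\label{gard}
\end{equation}
We shall also use the Gagliardo-Nirenberg inequality on a unit interval,
\begin{equation}
\|\omega\|_\infty\le C\|\omega\|_2^{3/4}\|S\|_2^{1/4}.
\label{GN}
\end{equation}

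{\it Proof of (\ref{bal2}).} Let $J(\xi)\propto(1-\xi^2)_+^8$ have unit integral. Let a bar denote convolution with $\ell^{-1}J(\cdot/\ell)$, where $\ell\le1$. Put $M=(\overline{\omega^2}+h^2)^{1/2}$ with $h>0$. By (\ref{weak}), $\overline{\omega^2}$ is absolutely continuous in time, and
\begin{equation}
2\frac d{dt}\int\varphi M=\int\bar R\,L(\varphi/M)+\int\varphi\,\big(\bar g-\overline{\beta\omega^2}\big)/M .
\label{moll}
\end{equation}
For almost every $t$ we have $\omega\in H^2_{\rm loc}$, so the right side converges as $\ell\to0$. We need a bound on its first term that is integrable in time.

Fix $y$. Let $\Sigma$ be the root mean square of $S$ on $[y-\ell,y+\ell]$, and let $K=M+\ell^2\Sigma$. On this interval $\omega$ differs from its tangent at $y$ by $O(\ell^2\Sigma)$, and the slopes differ by $O(\ell\Sigma)$. Since all norms on affine functions are equivalent, $\omega+\ell|\omega'|\le CK$ there. Integrating the derivative of $J\omega^2$ and using $|J_\xi|\le CJ^{1/2}$, we get $\sup J\omega^2\le CMK$. The Cauchy-Schwarz inequality then gives
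\[
|\bar R|\le CM^{3/2}K^{1/2}\Sigma .
\]
Next, $|L(\varphi/M)|\le C\Delta/M^3$, where $\Delta=M^2+|(M^2)''|+|(M^2)'|^2/M^2$. We have two bounds,
\[
\Delta\le CM(M+\Sigma),\qquad \Delta\le C\ell^{-2}M^{3/2}K^{1/2}.
\]
The first follows by putting the derivatives on $\omega^2$ and using $\omega'^2=\omega\zeta$. The second follows by putting them on $J$, since $|J_{\xi\xi}|+J_\xi^2/J\le CJ^{3/4}$ and $\int J^{3/4}\omega^2d\xi\le CK^{1/2}M^{3/2}$. Use the first when $\ell^2\Sigma\le M$, and the second otherwise. In both cases
\[
|\bar R\,L(\varphi/M)|\le C\Sigma(M+\Sigma)\le C(h^2+\Sigma^2).
\]
The integral over $\operatorname{supp}\varphi$ is bounded, uniformly in $\ell$, by a local integral of $C(h^2+S^2)$. This is integrable in time by (\ref{class}). Thus (\ref{moll}) holds without the bars.

Now let $h\to0$. With $M=(\omega^2+h^2)^{1/2}$ we have $|R\,L(\varphi/M)|\le CS^2$. Where $\omega>0$, this expression tends to the integrand of (\ref{B}). Where $\omega=0$ both vanish, since $\omega'=\omega''=0$ almost everywhere on that set. The forcing term converges monotonically. This proves (\ref{bal2}).

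{\it Proof of (\ref{bal1}).} Fix $T$, let $I_j=[j,j+1]$, and put
\[
e_j^2=\operatorname*{ess\,sup}_{t<T}\int_{j-1}^{j+2}\omega^2,\qquad
A_j=\int_0^T\!\!\int_{j-1}^{j+2}\omega^2dt,\qquad
S_j=\int_0^T\!\!\int_{I_j}S^2dt .
\]
Equations (\ref{bal2}) and (\ref{gard}) give $S_j\le C[e_j+A_j+(\gamma+\nu e^j)A_j^{1/2}]$. By (\ref{GN}) and H\"older's inequality, $\int_0^T\!\int_{I_j}\omega^2S\,dt\le Ce_jA_j^{3/8}S_j^{5/8}$.

We now use (\ref{class}). As $j\to-\infty$, both $e_j$ and $S_j$ are $O(e^{j/2})$, and $A_j=O(e^j)$. As $j\to+\infty$, $e_j$ is bounded. If $\nu=0$, then $A_j\to0$ and $S_j$ is bounded. If $\nu>0$, then $A_j=O(e^{-j})$ and $S_j=O(e^{j/2})$. Therefore
\begin{equation}
\int_0^T\!\!\int_{I_j}\omega^2S\,dt=
\begin{cases}O(e^{19j/16}),&j\to-\infty,\\ o(1),&j\to+\infty.\end{cases}
\label{tails}
\end{equation}
In (\ref{weak}) take for $\varphi$ the weight $w$, cut off on $I_{-j}$ and $I_j$. By (\ref{tails}) the cutoff errors vanish as $j\to\infty$ for all $0\le\delta\le1$. This proves (\ref{bal1}).

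{\it Existence.} The function $n=E/k$ obeys $n_t=R_{xx}+F/k-\beta n$, where $R=x^5u^{-5/2}u_{xx}$ and $u=1/n$. We take implicit time steps $\tau=1/N$ on the interval $I=\{1/N\le x\le N\}$, and add $N^{-3}$ to the source. Given the previous value $0\le n_-\in L^1(I)$, put $f=n_-/\tau+F/k+N^{-3}$ and $\psi=1/\tau+\beta$. We seek a positive $u\in H^2(I)$ with
\begin{equation}
\int_I\big(R\,\phi_{xx}+f\phi-\psi\phi/u\big)\,dx=0\qquad\text{for all }\phi\in H^2(I).
\label{step}
\end{equation}

For $\tilde u\in C(I)$, let $[\tilde u]$ be its truncation to the range $[1/K,K]$. The functional
\[
\int_I\Big(\tfrac12x^5[\tilde u]^{-5/2}u_{xx}^2+fu-\psi\ln u\Big)dx
\]
is strictly convex, lower semicontinuous and coercive on nonnegative $u\in H^2(I)$. Comparing its minimiser $u$ with $u+h$ gives $\int\psi/u\,dx\le\int f\,dx$. A nonnegative Lipschitz function with integrable reciprocal has no zero. So $u>0$, and $u$ solves the Euler-Lagrange equation. The minimisers are unique and bounded in $H^2$, so the map $\tilde u\mapsto u$ is continuous and compact on $C(I)$. Schauder's theorem gives a solution of (\ref{step}) with $R=x^5[u]^{-5/2}u_{xx}$.

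We remove the truncation by bounds independent of $K$. The choices $\phi=1$ and $\phi=u$ bound $\int dx/u$ and $\int u\,dx$. Then (\ref{step}), with $\phi_{xx}$ arbitrary, bounds $\|R\|_\infty$. If $u_0=\max u\ge1$, it follows that $|u_{xx}|\le Cu_0^{5/2}$, and by interpolation $|u_x|\le Cu_0^{7/4}$. So $u\ge u_0/2$ on an interval of length $cu_0^{-3/4}$, and $\int u\,dx\ge cu_0^{1/4}$. Hence $u$ and $u_x$ are bounded, and the bound on $\int dx/u$ keeps $u$ away from zero. For large $K$ the truncation is inactive.

Finally let $N\to\infty$, with $\omega=x\sqrt n$ piecewise constant in time. The choices $\phi=1$ and $\phi=x$ give the first two bounds of (\ref{class}) uniformly in $N$. The choice $\phi=x\theta^4/\omega$, together with $(\omega^2-\omega_-^2)/\omega\le2(\omega-\omega_-)$, gives
\[
\tau\,\cB(\theta^4,\omega)\le2\int\theta^4(\omega-\omega_-)+\tau\int\theta^4\beta\omega .
\]
Summing over the steps and using (\ref{gard}), we get the third bound of (\ref{class}). By (\ref{GN}), $\omega$ is then locally bounded in $L^{10}_{t,y}$, and $R$ in $L^1_{t,y}$.

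On a bounded $y$-interval, $\omega^2$ is therefore bounded in $L^1(0,T;H^2)$, and its one-step difference quotients are bounded in $L^1(0,T;H^{-3})$. By the discrete Aubin-Lions lemma \cite{DJ}, piecewise constant functions with these two bounds are relatively compact in $L^1(0,T;L^2)$. Along a subsequence, $\omega$ converges locally in $L^4_{t,y}$, and $\omega''$ converges weakly in $L^2_{t,y}$. This suffices to pass to the limit, in the sense of distributions, in
\[
R=2\omega^3-2(\omega^3)'+(\omega^3)''-5\omega^2\omega'' .
\]
The bounds (\ref{class}) persist by lower semicontinuity. Equation (\ref{step}) with $\phi=x\varphi$ gives (\ref{weak}) for smooth $\varphi$, and by density for $\varphi\in C_c^2$. The limit is a global weak solution.

\bigskip
{\bf Summary.~~} We have shown that the forced fourth-order model (\ref{model}) realises Kraichnan's dual cascade from every initial spectrum of finite energy and enstrophy. The convergence follows from the $H$-theorem (\ref{Hthm}) and has the sharp rate (\ref{rate}). The limit has local slope between $-3$ and $-5/3$, and its Kolmogorov constants (\ref{const}) depend on neither the forcing nor the initial state. For two widely separated sources it is described by Lilly's formula, with the error bound (\ref{lillybound}). The same method gives the weak-dissipation estimate (\ref{diss}) and the frictional spectrum (\ref{kQ}). We have not proved that weak solutions are unique or smooth; the results hold for all of them. These are theorems about the local model. They do not address the nonlocal effects in real 2D flows, such as Kraichnan's logarithmic correction \cite{K71} and the friction-dependent exponent \cite{nam}.

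\end{document}
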